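\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,dsfont,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}

\title{Limits of density-constrained gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gradient flow of a linear potential under a rapidly oscillating density constraint, that is, the motion of a congested crowd or of groundwater under gravity. For every stationary ergodic, uniformly positive Lipschitz constraint, in every dimension, flows that start in local equilibrium converge almost surely to the entropy solution of a deterministic scalar conservation law. The effective flux has a phase transition from free to jammed flow at an explicit density. In the jammed phase it is strictly slower than the gradient flow of the homogenized transport cost.
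\end{abstract}

\section{Introduction}

A hard upper bound on the density is a basic model of congestion. It appears in crowd motion \cite{MRS} and, much earlier, in the seepage of groundwater \cite{Alt,BKS}. Gladbach and Kopfer \cite{GK} let the bound oscillate periodically and computed the $\Gamma$-limit of the constrained Benamou--Brenier action, with the aim of deriving equations for porous media from optimal transport. They wrote down the formal gradient flows before and after the limit, and pointed out that their theorem does not give convergence of these flows.

Here we find the limit of the flows when the force is uniform and the temperature is zero, so that the constraint is the only cause of spreading. The steepest descent of $\rho\mapsto-\int x_d\,\rho\,dx$ under the constraint $\rho\le h_\eps\coloneqq h(\cdot/\eps)$ is described by
\begin{equation}\label{eq:flow}
\begin{cases}
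\partial_t\rho^\eps+\dv(\rho^\eps e_d-h_\eps\nabla p^\eps)=0&\text{in }(0,\infty)\times\R^d,\\
0\le\rho^\eps\le h_\eps,\quad p^\eps\ge0,\quad p^\eps(h_\eps-\rho^\eps)=0.
\end{cases}
\end{equation}
This is the constrained flow of \cite[Section 4]{GK} without the entropy term, and the crowd model of \cite{MRS} with variable capacity. In terms of the saturation $\rho^\eps/h_\eps$ it is the evolution dam problem with porosity and permeability $h_\eps$. Every initial datum in
\[
\M_\eps\coloneqq\{\rho\in L^1(\R^d):0\le\rho\le h_\eps\}
\]
generates a unique weak solution, see Proposition \ref{prop:wellposed}.

The constraint $h:\R^d\to\R$ is random, and we assume the following.
\begin{enumerate}
\item[(A1)] The law of $h$ is stationary and ergodic under the translations of $\R^d$.
\item[(A2)] $\alpha\le h\le1/\alpha$ for a constant $\alpha\in(0,1]$.
\item[(A3)] $|\nabla h|\le L$ for a constant $L$.
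\end{enumerate}
No mixing is required. Periodic and quasiperiodic functions are included after a random shift. The assumptions are invariant under rotations, so the direction $e_d$ is no restriction.

\subsection{Free and jammed steady states}

A \emph{steady state} is a pair of random functions $\sigma\in L^\infty(\R^d)$, $P\in H^1_\loc(\R^d)$, jointly stationary with $h$, such that almost surely
\begin{equation}\label{eq:steady}
\dv(\sigma e_d-h\nabla P)=0,\qquad0\le\sigma\le h,\qquad P\ge0,\qquad P(h-\sigma)=0.
\end{equation}
It may depend on randomness other than $h$. We call it ergodic if the law of $(h,\sigma,P)$ is ergodic, and we call $\E\sigma$ its density. The narrowest bottleneck along a line determines a critical density $m_c$:
\[
\ell(x)\coloneqq\inf_{s\in\R}h(x+se_d),\qquad m_c\coloneqq\E\ell,\qquad\bar h\coloneqq\E h.
\]

\begin{thm}\label{thm:steady}
Assume \emph{(A1)--(A3)}. There are a closed set $\cR$ with $[0,m_c]\cup\{\bar h\}\subset\cR\subset[0,\bar h]$ and steady states $(\sigma_k,P_k)$, $k\in\cR\setminus\{\bar h\}$, which are functions of $h$ and have the following properties. We put $\sigma_{\bar h}\coloneqq h$.
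\begin{enumerate}
\item[(i)] $\E\sigma_k=k$, and $\sigma_k$ and $P_k$ are nondecreasing in $k$.
\item[(ii)] \emph{(free phase)} If $k\le m_c$, then $\sigma_k=k\ell/m_c$ and $P_k=0$.
\item[(iii)] \emph{(jammed phase)} If an ergodic steady state has density $k\in(m_c,\bar h)$, then $k\in\cR$ and the state is $(\sigma_k,P_k)$. Almost surely, $\{P_k>0\}$ meets every line parallel to $e_d$.
\item[(iv)] If $h$ is periodic, or depends on only one linear coordinate, then $\cR=[0,\bar h]$.
\end{enumerate}
\end{thm}

We call the components of $[0,\bar h]\setminus\cR$ \emph{gaps}. The effective flux $F:[0,\bar h]\to\R^d$ is defined by
\begin{equation}\label{eq:F}
F(k)\coloneqq\E[\sigma_ke_d-h\nabla P_k]\quad\text{for }k\in\cR\setminus\{\bar h\},\qquad F(\bar h)\coloneqq A_{\hom}e_d,
\end{equation}
and by affine interpolation on the gaps. Here $A_{\hom}$ is the homogenized matrix of $\dv(h\nabla\,\cdot\,)$.

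\subsection{Homogenization of the flow}

The limit equation is the conservation law
\begin{equation}\label{eq:limit}
\partial_tm+\dv F(m)=0.
\end{equation}
An \emph{entropy solution} \cite{Kru} with initial datum $m_0$ is a curve $m\in C([0,\infty);L^1(\R^d))$ with $0\le m\le\bar h$ such that
\begin{equation}\label{eq:entropy}
\int_0^\infty\!\!\int|m-k|\,\partial_t\zeta+\sgn(m-k)(F(m)-F(k))\cdot\nabla\zeta\,dx\,dt+\int|m_0-k|\,\zeta(0,\cdot)\,dx\ge0
\end{equation}
for all $k\in[0,\bar h]$ and all nonnegative $\zeta\in C_c^\infty([0,\infty)\times\R^d)$. The \emph{local equilibrium} associated with $m\in L^1(\R^d;\cR)$ is
\[
\sigma^\eps[m](x)\coloneqq\sigma_{m(x)}(x/\eps).
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Assume \emph{(A1)--(A3)}. For almost every $h$ the following holds. Let $m_0\in L^1(\R^d;\cR)$, and let $\rho^\eps$ solve \eqref{eq:flow} with initial data $\rho_0^\eps\in\M_\eps$ such that $\|\rho^\eps_0-\sigma^\eps[m_0]\|_{L^1}\to0$. Then \eqref{eq:limit} has a unique entropy solution $m$ with initial datum $m_0$. It takes values in $\cR$, and for every $t\ge0$
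\begin{equation}
\lim_{\eps\to0}\|\rho^\eps_t-\sigma^\eps[m_t]\|_{L^1(\R^d)}=0.
\end{equation}
In particular, $\rho^\eps_t\rightharpoonup m_t$ weakly in $L^1(\R^d)$.
\end{thm}

The classical data of the dam problem, a saturated region $E$ of finite measure in a dry medium, are covered for every $h$, since $h_\eps\1_E=\sigma^\eps[\bar h\1_E]$.

Rodrigues \cite{Rod} homogenized the stationary dam problem for horizontal layers and for coefficients with separated variables. He also reported a counterexample of Alt, by which the unsaturated region is in general not stable under homogenization. Hele-Shaw problems without a force were homogenized in \cite{KM,Poz}, and two-phase flows with capillary diffusion in \cite{APP}, among others. For periodic conservation laws, Dalibard obtained an effective conservation law under a viscosity of order $\eps$ \cite{Dal06}. Without viscosity her limit is a two-scale kinetic equation, because the cell problem has too many solutions \cite{Dal09}. Equation \eqref{eq:flow} has no viscosity in the unsaturated region either, and we know of no earlier derivation of a closed effective equation for it in general periodic or random media. The main point of our proof is that the pressure, although it vanishes on large sets, forces all jammed steady states to be ordered. This follows from the strong maximum principle in Lemma \ref{lma:smp}.

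The overall strategy is borrowed from attractive particle systems. Ordering invariant states by a coupling goes back to Liggett \cite{Lig}. Rezakhanlou \cite{Rez} combined it with the measure-valued solutions of DiPerna \cite{DiP}. A closed set of densities with an interpolated flux is used by Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS} for one-dimensional random environments.

\subsection{Comparison with the homogenized transport cost}

Define
\[
f_{\hom}(k,U)\coloneqq\inf\E\Big[\frac{|W|^2}{\nu}\Big],
\]
where the infimum runs over stationary $(\nu,W)$ with $0\le\nu\le h$, $\E\nu=k$, $\dv W=0$ and $\E W=U$. For periodic $h$ this is the density of the $\Gamma$-limit in \cite{GK}. The formal gradient flow of our potential with respect to this cost has, at density $k$, a flux $U$ that minimizes $\frac12f_{\hom}(k,U)-U\cdot e_d$.

\begin{thm}\label{thm:flux}
Assume \emph{(A1)--(A3)}.
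\begin{enumerate}
\item[(i)] $F$ is continuous, and $F\cdot e_d$ is nondecreasing.
\item[(ii)] $F(k)=ke_d$ for $k\le m_c$, and $F(k)\cdot e_d<k$ for $k>m_c$.
\item[(iii)] If $k\in\cR\cap(m_c,\bar h)$ and $U$ minimizes $\frac12f_{\hom}(k,U)-U\cdot e_d$, then $F(k)\cdot e_d<U\cdot e_d$.
\end{enumerate}
\end{thm}

Thus in a periodic medium the gradient flow of the homogenized cost predicts the wrong flux at every density in $(m_c,\bar h)$, even in one dimension. The reason is that the cell problem for $f_{\hom}$ places the mass where it conducts best, whereas the flow piles it up in front of the bottlenecks. For linear Fokker--Planck equations, a mismatch between the limit of the flows and the limit of the metrics was found by Gao and Yip \cite{GY}.

Section \ref{sec:contraction} establishes a Kato inequality and the well-posedness of \eqref{eq:flow}. Theorems \ref{thm:steady} and \ref{thm:flux} are proved in Sections \ref{sec:steady} and \ref{sec:flux}, apart from the layered case, which is solved explicitly in Section \ref{sec:layered}. Section \ref{sec:hom} contains the proof of Theorem \ref{thm:main}.

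\section{Contraction}\label{sec:contraction}

In this section $h$ is a fixed function satisfying (A2) and (A3). A pair $(\rho,P)\in L^\infty\times H^1_\loc$ is \emph{admissible} if $0\le\rho\le h$, $P\ge0$ and $P(h-\rho)=0$. We consider the equation
\begin{equation}\label{eq:source}
\partial_d\rho-\dv(h\nabla P)=r,\qquad r\in L^\infty.
\end{equation}

We shall often use the estimates of De Giorgi and Moser \cite[Theorems 8.17, 8.18, 8.24]{GT}, combined with Caccioppoli's inequality. If $0\le Q\in H^1_\loc(\R^d)$ solves $\dv(h\nabla Q)=\partial_dw-r$ with $|w|,|r|\le N$, then on every ball $B$ of radius $R$
\begin{equation}\label{eq:harnack}
\|Q\|_{C^\gamma(B)}+\|\nabla Q\|_{L^2(B)}\le C\big(1+\inf_BQ\big),
\end{equation}
where $\gamma>0$ and $C$ depend only on $d,\alpha,N,R$. In particular, the pressure in \eqref{eq:source} is continuous.

Comparison principles for the dam problem are classical, see \cite{Car}. We need a local form, which we prove in the spirit of \cite{BP}.

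\begin{lma}[Kato inequality]\label{lma:kato}
Let $(\rho_i,P_i)$, $i=1,2$, be admissible solutions of \eqref{eq:source} with sources $r_i$. Put $w=\rho_1-\rho_2$, $Q=P_1-P_2$ and $r=r_1-r_2$. There is a measurable $\theta:\R^d\to[0,1]$ with $\theta w=w_+$ and
\begin{equation}\label{eq:kato}
\partial_dw_+-\dv(h\nabla Q_+)\le\theta r.
\end{equation}
\end{lma}

\begin{proof}
Let $\beta_\delta(s)=\min(s_+/\delta,1)$ and $0\le\zeta\in C_c^\infty$. Test the equation for $(\rho_i,P_i)$ with $\phi=\beta_\delta(P_i)\zeta$. Since $\nabla\phi=0$ almost everywhere on $\{P_i=0\}$, we have $\rho_i\partial_d\phi=h\partial_d\phi$. Hence
\[
\int h\beta_\delta(P_i)\nabla P_i\cdot\nabla\zeta\le\int h\nabla P_i\cdot\nabla\phi=\int(r_i-\partial_dh)\phi\le C\int\zeta.
\]
Letting $\delta\to0$ gives $\dv(h\nabla P_i)\ge-C$. Therefore $D\coloneqq\dv(h\nabla Q)$ is a Radon measure.

Testing $D$ with the continuous functions $\beta_\delta(\pm Q)\zeta$ gives in the same way
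\[
\dv(h\nabla Q_+)\ge\1_{\{Q>0\}}D,\qquad\dv(h\nabla Q_-)\ge-\1_{\{Q<0\}}D.
\]
Both left-hand sides are thus measures. They are nonnegative on $Z=\{Q=0\}$, and their difference is $D$. So $\dv(h\nabla Q_+)\ge D_+$ on $Z$.

Next mollify the identity $\partial_dw=D+r$. This gives $\partial_d(w^\delta)_+\le(D_+)^\delta+\1_{\{w^\delta>0\}}r^\delta$. If $\theta$ is a weak-$\ast$ limit point of $\1_{\{w^\delta>0\}}$, then $\theta w=w_+$ and $\partial_dw_+\le D_++\theta r$. Thus $\partial_dw_+$ is a measure, and \eqref{eq:kato} holds on $Z$.

On the open set $\{Q>0\}$ we have $\rho_1=h$, so $w\ge0$ and the left-hand side of \eqref{eq:kato} equals $r$. On $\{Q<0\}$ we have $w\le0$ and it vanishes. It remains to redefine $\theta$ as $1$ and $0$ on these two sets.
\end{proof}

\begin{lma}\label{lma:torus}
Let $\T$ be a flat torus and $h:\T\to[\alpha,1/\alpha]$ measurable. Let $\kappa\ge0$ and $0\le f\le h$ with $0<\int f<\int h$. There is an admissible pair $(\rho,p)$ on $\T$ with
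\[
\kappa(\rho-f)+\partial_d\rho=\dv(h\nabla p),\qquad\int\rho=\int f,\qquad\int h|\nabla p|^2\le\int f.
\]
\end{lma}

\begin{proof}
The set $K=\{0\le\rho\le h,\ \int\rho=\int f\}$ is convex and weakly compact in $L^2(\T)$. For $\rho\in K$ let $\pi[\rho]\in H^1(\T)$ be the solution with mean zero of $\dv(h\nabla\pi)=\kappa(\rho-f)+\partial_d\rho$. The map $\rho\mapsto\pi[\rho]$ is continuous from the weak to the strong topology of $L^2$. By the Kakutani--Fan--Glicksberg fixed point theorem, some $\rho\in K$ maximizes $\tilde\rho\mapsto\int\tilde\rho\,\pi[\rho]$ over $K$. Hence there is a constant $c$ such that $p=\pi[\rho]-c$ satisfies $\rho=h$ on $\{p>0\}$ and $\rho=0$ on $\{p<0\}$.

Testing with $p_-$ gives $\int h|\nabla p_-|^2=-\kappa\int fp_-\le0$. So $p_-$ is constant, and it vanishes because $\rho\ne0$. Testing with $p$ and using $(\rho-f)p\ge0$ gives
\[
\int h|\nabla p|^2\le\int\rho\,\partial_dp\le\Big(\int\rho\Big)^{1/2}\Big(\int h|\nabla p|^2\Big)^{1/2}.\qedhere
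\]
\end{proof}

A \emph{weak solution} of \eqref{eq:flow} is a distributional solution with $\rho^\eps\in C([0,\infty);L^1)$ and $p^\eps\in L^2_\loc([0,\infty);H^1(\R^d))$. We construct it by implicit time steps. For $\rho\in\M_\eps$, let $\cA_\eps\rho$ be the set of all $y\in L^1\cap L^\infty$ of the form $y=\partial_d\rho-\dv(h_\eps\nabla p)$, where $p\in H^1(\R^d)$ and $(\rho,p)$ is admissible for $h_\eps$.

\begin{prop}\label{prop:wellposed}
Let $\eps,\lambda>0$.
\begin{enumerate}
\item[(i)] If $y_i\in\cA_\eps\rho_i$, then $\|\rho_1-\rho_2\|_{L^1}\le\|\rho_1-\rho_2+\lambda(y_1-y_2)\|_{L^1}$.
\item[(ii)] For $f\in\M_\eps$ there is a unique $\rho\eqqcolon T^\eps_\lambda f\in\M_\eps$ with $f\in\rho+\lambda\cA_\eps\rho$. It has the same mass as $f$. If this mass is at most $M$, the pressure satisfies $\|p\|_{H^1}\le C(d,\alpha,M)$.
\item[(iii)] For $u\in\M_\eps$, the curves $t\mapsto(T^\eps_\lambda)^{\lceil t/\lambda\rceil}u$ converge in $L^1$ as $\lambda\to0$, locally uniformly in $t$. The limit $S^\eps_tu$ defines a contraction semigroup on $\M_\eps$, and it is the unique weak solution of \eqref{eq:flow} starting at $u$.
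\end{enumerate}
\end{prop}

\begin{proof}
We write $h$ for $h_\eps$. If $\rho$ has mass at most $M$ and $(\rho,p)$ is admissible, then $|\{p>0\}|\le M/\alpha$. In particular $\nabla p\in L^1$ whenever $p\in H^1$.

$(i)$ The flux in \eqref{eq:kato} is integrable, so $\int\theta(y_1-y_2)\ge0$. Hence $\int w_+\le\int(w+\lambda(y_1-y_2))_+$ for $w=\rho_1-\rho_2$. Exchange the indices and add.

$(ii)$ Let $f\ne0$. Restrict $h$ and $f$ to large cubes and apply Lemma \ref{lma:torus} with $\kappa=1/\lambda$. We choose the large cubes as unions of cubes of volume $2M/\alpha$. The pressure vanishes on at least half of each small cube, so Poincar\'e's inequality gives the $H^1$ bound. Along a subsequence the densities converge weakly-$\ast$, and the pressures converge weakly in $H^1_\loc$ and strongly in $L^2_\loc$. The limit is an admissible solution. Its mass equals that of $f$ because the flux is integrable. Uniqueness follows from $(i)$.

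$(iii)$ The domain of $\cA_\eps$ contains all compactly supported Lipschitz functions in $\M_\eps$, with $p=0$, so it is dense in $\M_\eps$. By $(i)$ and $(ii)$, $\cA_\eps$ is accretive and the range of $I+\lambda\cA_\eps$ contains the closure of its domain. These are the hypotheses of the Crandall--Liggett theorem \cite{CL}, which gives the convergence and the semigroup. The pressures are bounded in $L^\infty((0,\infty);H^1)$, so the limit is a weak solution.

For uniqueness let $(w,Q)$ be the difference of two weak solutions with the same initial datum. Then $wQ\ge0$, and $w_t=\dv Y_t$ with $Y_t=\int_0^t(h\nabla Q-we_d)\,ds\in L^2$. Let $G_t$ be the orthogonal projection of $Y_t/h$ in $L^2(h\,dx)$ onto the closure of $\{\nabla\phi:\phi\in C_c^\infty\}$. Then $\dv(hG_t)=w_t$. So $G_t$ is curl-free with divergence in $L^2$, and hence $G_t\in H^1$. For almost every $t$,
\[
\frac12\frac d{dt}\int h|G|^2=\int G\cdot(h\nabla Q-we_d)=-\int wQ+\int hG\cdot\partial_dG\le-\frac12\int|G|^2\partial_dh.
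\]
Gronwall's lemma gives $G=0$, and thus $w=0$.
\end{proof}

\section{Steady states}\label{sec:steady}

We regard $h$ as a random element of the compact space $\Omega$ of functions satisfying (A2) and (A3), with locally uniform convergence. We write $x=(x',z)\in\R^{d-1}\times\R$, and call $\{x-se_d:s\ge0\}$ an \emph{upstream ray}.

If $j$ is a stationary integrable vector field, then $\E\int j\cdot\nabla\zeta=0$ for every $\zeta\in C_c^\infty$. Consequently
\begin{equation}\label{eq:noloss}
\dv j\le0\quad\text{implies}\quad\dv j=0\quad\text{almost surely.}
\end{equation}
A stationary field is \emph{potential} if it is an $L^2$ limit of gradients of square-integrable stationary functions. Potential fields have mean zero. They are orthogonal to all square-integrable stationary fields without divergence.

\begin{lma}\label{lma:energy}
For every steady state, $\nabla P$ is potential and $\E[h|\nabla P|^2]=\E[\sigma\partial_dP]\le\E\sigma$.
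\end{lma}

\begin{proof}
Let $V=\sigma e_d-h\nabla P$ and $\phi=(N-P)_+$. By \eqref{eq:harnack}, the norm of $\nabla P$ in $L^2(B_1)$ is bounded by a deterministic constant whenever $\phi\not\equiv0$ on $B_1$. Hence $\phi V$ and $\dv(\phi V)=V\cdot\nabla\phi$ are integrable, and $\E[V\cdot\nabla\phi]=0$. This says
\[
\E[h|\nabla P|^2\1_{\{P<N\}}]=\E[\sigma\partial_dP\,\1_{\{P<N\}}].
\]
By Cauchy--Schwarz and $\sigma\le h$, both sides are at most $\E\sigma$. Now let $N\to\infty$, and note that $\nabla\min(P,N)\to\nabla P$ in $L^2$.
\end{proof}

The next lemma is the core of the paper. It assumes no relation between $w$ and $Q$ except the equation and their signs. The barrier in Step 2 is of the kind used in the classical propagation of maxima \cite{Bony}.

\begin{lma}[Strong maximum principle]\label{lma:smp}
Let $(h,w,Q)$ be jointly stationary, with $0\le w\le1/\alpha$, $0\le Q\in H^1_\loc$ and
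\begin{equation}\label{eq:linear}
\partial_dw=\dv(h\nabla Q).
\end{equation}
Almost surely on the event $\{Q\not\equiv0\}$,
\begin{enumerate}
\item[(i)] $\{Q>0\}$ meets every upstream ray;
\item[(ii)] there is no nonempty open set on which both $w$ and $Q$ vanish.
\end{enumerate}
\end{lma}

\begin{proof}
\emph{Step 1: Spreading across the flow.} Fix a realization in which $Q$ vanishes on an upstream ray $\{x_0'\}\times(-\infty,z_0]$. We apply \eqref{eq:harnack} on balls centered on this ray. It shows that, for each $R$, the function $Q$ is bounded in $C^\gamma$ and in $H^1$ on the cylinders $\{|x'|<R\}\times(z-1,z)$, uniformly in $z\le0$. Take $0\le\eta\in C_c^\infty((-1,0))$ with $\int\eta=1$, and define
\[
v_n(x')=\frac1n\int hQ\,\eta(z/n)\,dz,\qquad g_n(x')=\frac1n\int Q\nabla'h\;\eta(z/n)\,dz.
\]
Then $|g_n|\le(L/\alpha)v_n$, and $v_n$ is bounded in $C^\gamma_\loc\cap H^1_\loc(\R^{d-1})$. Since $h\nabla'Q=\nabla'(hQ)-Q\nabla'h$, equation \eqref{eq:linear} gives
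\[
\dv'(\nabla'v_n-g_n)=-\frac1{n^2}\int(w-h\partial_dQ)\,\eta'(z/n)\,dz\longrightarrow0\quad\text{in }L^2_\loc.
\]
So every limit point $v\ge0$ of $(v_n)$ is a weak solution of $\dv'(\nabla'v-av)=0$ for some vector field $a$ with $|a|\le L/\alpha$. Moreover $v(x_0')=0$. Harnack's inequality \cite[Theorem 8.20]{GT} yields $v\equiv0$. Thus $v_n\to0$ locally uniformly. For $d=1$ this is immediate.

For $R\in\mathbb N$ consider the bounded stationary process $Y_R(z)=\min\{1,\int_{|x'|<R}Q(x',z)\,dx'\}$. By Birkhoff's theorem, $\frac1n\int Y_R(z)\eta(z/n)\,dz$ converges almost surely to the conditional expectation of $Y_R(0)$ given the events invariant under shifts in $z$. Where this conditional expectation vanishes, $Y_R\equiv0$ almost surely. Hence, outside a null set, $v_n\to0$ implies $Q\equiv0$. This proves $(i)$.

\emph{Step 2: Spreading against the flow.} Fix a realization in which $w=Q=0$ on an open set. After a translation, this set contains $\{|x'|\le\delta,\ 0\le z\le\delta\}$. For $H>0$ put
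\[
g(x)=z+H-(H+\delta)\frac{|x'|^2}{\delta^2},\qquad\phi(x)=g_+(x)^N\vartheta(z),
\]
where $\vartheta$ is smooth, $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[\delta,\infty)$. The support of $\phi$ is compact, and $w=Q=0$ on its part in $\{z\ge0\}$. On $\{z<0,\ g>0\}$ we have $\partial_d\phi>0$ and
\[
\dv(h\nabla\phi)=Ng^{N-2}\big((N-1)h|\nabla g|^2+g\dv(h\nabla g)\big).
\]
This is positive for large $N$, because $|\nabla g|\ge1$ and $h$ is Lipschitz. Testing \eqref{eq:linear} with $\phi$ gives
\[
\int_{\{z<0\}}w\,\partial_d\phi+Q\dv(h\nabla\phi)\,dx=0.
\]
Both terms are nonnegative, so $Q=0$ on $\{0\}\times(-H,0)$. As $H$ is arbitrary, $Q$ vanishes on an upstream ray, and $(ii)$ follows from $(i)$.
\end{proof}

We use $(i)$ through the following observation.
\begin{equation}\label{eq:obs}
\parbox{0.85\textwidth}{If $0\le w\in L^\infty$ satisfies $\partial_dw\le0$ and vanishes on an open set that meets every upstream ray, then $w=0$.}
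\end{equation}
Indeed, every point lies in $B+se_d$ for some $s\ge0$ and some ball $B$ on which $w=0$, and $w(\cdot+se_d)\le w$.

\begin{prop}[Ordering]\label{prop:order}
Let $(\sigma^1,P^1)$ and $(\sigma^2,P^2)$ be steady states which are jointly stationary with $h$. Almost surely, either $P^1\le P^2$ everywhere or $P^2\le P^1$ everywhere. Almost surely on the event $\{P^2\le P^1,\ P^1\not\equiv0\}$ we have $\sigma^2\le\sigma^1$.
\end{prop}

\begin{proof}
Put $w=(\sigma^2-\sigma^1)_+$ and $Q=(P^2-P^1)_+$. By Lemma \ref{lma:kato}, Lemma \ref{lma:energy} and \eqref{eq:noloss}, the pair $(w,Q)$ solves \eqref{eq:linear}. Both functions vanish on the open set $\{P^1>P^2\}$, since $\sigma^1=h$ there. If this set is nonempty, Lemma \ref{lma:smp}$(ii)$ gives $Q\equiv0$. This proves the first claim.

If $Q\equiv0$, then $\partial_dw=0$, and $w=0$ on $\{P^1>0\}$. If also $P^1\not\equiv0$, this set meets every upstream ray, by Lemma \ref{lma:smp}$(i)$ applied to $(\sigma^1,P^1)$. Now \eqref{eq:obs} gives $w=0$.
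\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
The pairs $(k\ell/m_c,0)$ with $k\le m_c$ are steady states. An ergodic steady state is of one of three types. If $P\equiv0$, then $\partial_d\sigma=0$, so $\sigma\le\ell$ and $\E\sigma\le m_c$. If $\sigma=h$, the density is $\bar h$. In the remaining case we call the state \emph{jammed}.

\emph{Step 1: Jammed states.} A jammed state satisfies $\sigma\ge\ell$, by Proposition \ref{prop:order} applied with $(\ell,0)$. If its density were $m_c$, then $\sigma=\ell$ and $\dv(h\nabla P)=0$. By Liouville's theorem $P$ would be a positive constant, which forces $\sigma=h$. So the jammed states are exactly the ergodic steady states with density in $(m_c,\bar h)$. We let $\cR$ consist of their densities together with $[0,m_c]\cup\{\bar h\}$.

Take two jammed states with densities $k_1\le k_2$, and couple them so that they are conditionally independent given $h$. This coupling is stationary, so the states are almost surely ordered. The spatial average of $\sigma^i$ is almost surely $k_i$. If $k_1<k_2$, it follows that $\sigma^1\le\sigma^2$ and $P^1\le P^2$. If $k_1=k_2$, it follows that $\sigma^1=\sigma^2$. In that case $P^1-P^2$ has a sign and solves $\dv(h\nabla(P^1-P^2))=0$, so it is constant. The constant is zero because both pressures vanish on $\{\sigma^1<h\}$.

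Thus there is at most one jammed state of each density. Two conditionally independent copies of it coincide, so it is a function of $h$. Together with Lemma \ref{lma:smp}$(i)$ this proves $(i)$--$(iii)$.

\emph{Step 2: Closedness.} Let $k_n\in\cR$ converge monotonically to $k\in(m_c,\bar h)$. Then $\sigma_{k_n}$ converges monotonically to some $\sigma$ with $\E\sigma=k$. The pressures are monotone and locally bounded. For decreasing $k_n$ this is clear. For increasing $k_n$ it follows from \eqref{eq:harnack}, since they all vanish on $\{\sigma<h\}$, which almost surely has positive measure. The limit is a steady state and a function of $h$. It is therefore ergodic, and $k\in\cR$.

\emph{Step 3: Periodic media.} Let $0<k<\bar h$. Lemma \ref{lma:torus} with $\kappa=0$ and $f=kh/\bar h$ gives a periodic solution of \eqref{eq:steady} with mean $k$. Shifting it together with $h$ by a uniform random element of the torus gives an ergodic steady state. The layered case is treated in Section \ref{sec:layered}.
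\end{proof}

We fix a countable dense set $\cK\subset\cR$ containing $0$, $m_c$, $\bar h$ and the endpoints of all gaps, and put $\cK'=\cK\setminus\{\bar h\}$. Outside a null set the functions $\sigma_k$, $k\in\cK$, are ordered. From now on we use the versions $\sigma_k=\sup\{\sigma_l:l\in\cK,\ l\le k\}$, which are jointly measurable and nondecreasing in $k\in\cR$. Since $m_c\ge\alpha$, we have
\begin{equation}\label{eq:domination}
\sigma_k\le k/\alpha^2.
\end{equation}

\section{The effective flux}\label{sec:flux}

We recall the correctors of linear homogenization \cite[Chapter 7]{JKO}. For $i=1,\dots,d$ there is a random function $\chi_i$ with $\chi_i(0)=0$ whose gradient is stationary and potential, such that
\[
\dv\big(h(e_i-\nabla\chi_i)\big)=0,\qquad A_{\hom}e_i=\E[h(e_i-\nabla\chi_i)].
\]
Almost surely $\chi_i^\eps\coloneqq\eps\chi_i(\cdot/\eps)\to0$ locally uniformly. Here uniformity comes from De Giorgi's estimate for $x_i-\chi_i^\eps$. Define the square-integrable stationary vector field $b$ by
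\[
b_i\coloneqq e_d\cdot(e_i-\nabla\chi_i).
\]
It allows us to express the flux without the pressure.

\begin{lma}\label{lma:b}
We have $F(k)=\E[\sigma_kb]$ for all $k\in\cR$. If $w$ is bounded, jointly stationary with $h$ and independent of $x_d$, then $\E[wb]=\E[w]e_d$.
\end{lma}

\begin{proof}
Write $\nabla P_{\bar h}\coloneqq\nabla\chi_d$, so that $F(k)=\E V_k$ with $V_k=\sigma_ke_d-h\nabla P_k$ for all $k\in\cR$. The fields $V_k$ and $h(e_i-\nabla\chi_i)$ have no divergence, while $\nabla\chi_i$ and $\nabla P_k$ are potential. Hence
\[
F(k)\cdot e_i=\E[V_k\cdot(e_i-\nabla\chi_i)]=\E[\sigma_kb_i].
\]
The second claim holds because $we_d$ has no divergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
$(i)$ For $k,l\in\cR$ the ordering gives $\E|\sigma_k-\sigma_l|^2\le|k-l|/\alpha$. By Lemma \ref{lma:b}, $F$ is continuous on $\cR$, and hence on $[0,\bar h]$. Since $\nabla P_k=0$ almost everywhere on $\{\sigma_k<h\}$, we have $V_k=\sigma_k(e_d-\nabla P_k)$. This field is orthogonal to all potential fields, so
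\begin{equation}\label{eq:dissipation}
F(k)\cdot e_d=\E[\sigma_k|e_d-\nabla P_k|^2]=\min_{G\text{ potential}}\E[\sigma_k|e_d-G|^2].
\end{equation}
The last expression is nondecreasing in $k$.

$(ii)$ The first claim is clear. For $k\in\cR$ we have $\E[h\partial_dP_k]=\E[\sigma_k\partial_dP_k]=\E[h|\nabla P_k|^2]$, and thus
\begin{equation}\label{eq:deficit}
F(k)\cdot e_d=k-\E[h|\nabla P_k|^2].
\end{equation}
If $\nabla P_k=0$, then $\partial_d\sigma_k=0$, so $\sigma_k\le\ell$ and $k\le m_c$. This proves the strict inequality on $\cR\cap(m_c,\bar h]$. It extends to the gaps by interpolation.

$(iii)$ Write $(\sigma,P,V)$ for $(\sigma_k,P_k,V_k)$, and put $u=|e_d-\nabla P|^2$. By \eqref{eq:dissipation} and \eqref{eq:deficit}, $\E[\sigma u]<\E\sigma$. So the event $N=\{u<1\}$ has positive probability. On $\{\sigma<h\}$ we have $u=1$, and therefore $\sigma=h$ on $N$. We move mass from $N$ to the unsaturated region by setting
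\[
\nu_s=\sigma+s\,\eta,\qquad\eta=(h-\sigma)-(\bar h-k)\frac{\1_N}{\mathbb P(N)}.
\]
Since $\sigma\ge\ell\ge\alpha$, for small $s>0$ we have $\alpha/2\le\nu_s\le h$ and $\E\nu_s=k$. Moreover
\[
\frac d{ds}\Big|_{s=0}\E\Big[\frac{|V|^2}{\nu_s}\Big]=-\E[\eta u]=-(\bar h-k)\big(1-\E[u\mid N]\big)<0.
\]
As $\E[|V|^2/\sigma]=F(k)\cdot e_d$, we obtain $f_{\hom}(k,F(k))<F(k)\cdot e_d$. The function $f_{\hom}(k,\cdot)$ is $2$-homogeneous, so the minimizer $U$ satisfies $f_{\hom}(k,U)=U\cdot e_d$. We conclude that
\[
U\cdot e_d=2U\cdot e_d-f_{\hom}(k,U)\ge2F(k)\cdot e_d-f_{\hom}(k,F(k))>F(k)\cdot e_d.\qedhere
\]
\end{proof}

\section{The layered constraint}\label{sec:layered}

In a layered medium the jams can be written down. Let $h(x)=H(x\cdot n)$, where $n$ is a unit vector with $c\coloneqq n\cdot e_d\ge0$. If $c=0$ or $H$ is constant, then $m_c=\bar h$ and there is no jammed phase. Otherwise $m_c=\inf H$, and this is smaller than the harmonic mean $a\coloneqq\E[1/H]^{-1}$.

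For $q\in[m_c,a)$ define the following functions of $s=x\cdot n$:
\[
P(s)=c\sup_{s'\ge s}\int_s^{s'}\Big(\frac q{H(\tau)}-1\Big)d\tau,\qquad\sigma=H\1_{\{P>0\}}+q\1_{\{P=0\}}.
\]
The integrand has negative mean, so $P$ is finite. On $\{P=0\}$ we have $q\le H$, and on $\{P>0\}$ we have $P'=c(1-q/H)$. Hence $(\sigma,P)$ is admissible and $c\sigma-HP'=cq$ almost everywhere. So it is an ergodic steady state.

The density $\sigma$ is nondecreasing in $q$, and $\E P'=0$ gives $\E[\sigma/H]=q/a$. Therefore $q\mapsto k=\E\sigma$ is a bi-Lipschitz map from $[m_c,a)$ onto $[m_c,\bar h)$. This shows $\cR=[0,\bar h]$ and completes the proof of Theorem \ref{thm:steady}. If $q(k)$ denotes the inverse map, then
\[
F(k)=ke_d-c\,(k-q(k))\,n\qquad\text{for }m_c\le k<\bar h.
\]
Below $m_c$ the mass falls straight. Above $m_c$, slanted layers deflect it sideways.

For $d=1$ the graph of $F$ lies strictly above its chord over $[0,\bar h]$ at the point $m_c$. A jump from $\bar h$ down to $0$ thus violates the entropy condition, and the front of a saturated region opens into a partially filled zone.

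\section{Homogenization}\label{sec:hom}

If $m_c=\bar h$, then $h$ does not depend on $x_d$, and the solutions of \eqref{eq:flow} and \eqref{eq:limit} are translations. Theorem \ref{thm:main} then reduces to the uniqueness in Lemma \ref{lma:mv} below. So we assume $m_c<\bar h$.

For a stationary function $B$ other than $\chi_i$ we write $B^\eps=B(\cdot/\eps)$. By the ergodic theorem, $B^\eps\rightharpoonup\E B$ in $L^1_\loc$ almost surely whenever $B$ is integrable. We use this for countably many $B$, none of which depends on the initial data. We fix a realization for which all these limits hold and $\chi^\eps_i\to0$ locally uniformly. Finally, we put
\[
\eta_k(\xi)=(\xi-k)_+,\qquad\Phi_k(\xi)=\1_{\{\xi>k\}}(F(\xi)-F(k)).
\]

We begin by characterizing local equilibrium through weak limits.

\begin{lma}\label{lma:prepared}
Let $m\in L^1(\R^d;\cR)$ and $u_\eps\in\M_\eps$. Then $\|u_\eps-\sigma^\eps[m]\|_{L^1}\to0$ if and only if
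\begin{equation}\label{eq:W}
\int u_\eps\to\int m\qquad\text{and}\qquad(u_\eps-\sigma_k^\eps)_+\weakstar\eta_k(m)\quad\text{for all }k\in\cK.
\end{equation}
\end{lma}

\begin{proof}
Let $\delta>0$. Since $\cK$ is dense in $\cR$ and contains the endpoints of the gaps, there are measurable functions $m^-\le m\le m^+$ with $m^+-m^-\le\delta$ that take finitely many values, all in $\cK$. By the ergodic theorem, $(\sigma^\eps[m^\pm]-\sigma^\eps_k)_+\weakstar\eta_k(m^\pm)$. By monotonicity and \eqref{eq:domination}, the family $\sigma^\eps[m]$ satisfies \eqref{eq:W}. So does every family that is asymptotic to it in $L^1$.

Conversely, assume \eqref{eq:W}. The case $k=0$ gives $u_\eps\weakstar m$, and hence $|u_\eps-\sigma_k^\eps|\weakstar|m-k|$ for $k\in\cK$. On every ball $B$ we obtain
\[
\int_B|u_\eps-\sigma^\eps[m^-]|\to\int_B|m-m^-|\le\delta|B|,\qquad\int_{\R^d\setminus B}u_\eps\to\int_{\R^d\setminus B}m.
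\]
The same holds for $\sigma^\eps[m]$ in place of $u_\eps$. Let first $\delta\to0$ and then $B\uparrow\R^d$.
\end{proof}

Next we compare one time step with the steady states.

\begin{lma}\label{lma:step}
Let $f\in\M_\eps$ have mass at most $M$, and let $\rho=T^\eps_\lambda f$ have pressure $p$. For $k\in\cK'$ put
\[
w=(\rho-\sigma_k^\eps)_+,\qquad q=(p-\eps P_k^\eps)_+,\qquad j=we_d-h_\eps\nabla q.
\]
Then
\begin{equation}\label{eq:step}
w+\lambda\dv j\le(f-\sigma^\eps_k)_+,
\end{equation}
with equality for $k=0$. As $\eps\to0$, the field $j$ is bounded in $L^2_\loc$ and $q\to0$ locally uniformly. Both statements are uniform in $f$ and $\lambda$.
\end{lma}

\begin{proof}
Apply Lemma \ref{lma:kato} for the constraint $h_\eps$ to $(\rho,p)$ and $(\sigma_k^\eps,\eps P_k^\eps)$. Since $\theta(f-\rho)\le(f-\sigma_k^\eps)_+-w$, we get \eqref{eq:step}. The bound on $j$ follows from Proposition \ref{prop:wellposed}$(ii)$ and the ergodic theorem for $|\nabla P_k|^2$.

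On the open set $\{p>0\}$ we have $\rho=h_\eps\ge f$. There
\[
\dv(h_\eps\nabla p)\ge\partial_dh_\eps=\dv(h_\eps\nabla\chi_d^\eps).
\]
Let $\delta>\sup_{B_{2R}}|\chi_d^\eps|$. In $B_{2R}$, the function $u=(p-\chi^\eps_d-2\delta)_+$ is at most $p$ and vanishes on $\{p<\delta\}$. Hence it is a subsolution of $\dv(h_\eps\nabla u)=0$ in all of $B_{2R}$. By \cite[Theorem 8.17]{GT},
\[
\sup_{B_R}q\le\sup_{B_R}p\le3\delta+CR^{-d/2}\|p\|_{L^2}.
\]
The norm $\|p\|_{L^2}$ is bounded in terms of $M$. Let $\eps\to0$, $\delta\to0$ and then $R\to\infty$.
\end{proof}

The following proposition says that a density which hardly moves in a microscopic time step is locally a mixture of the steady states. The free states are not unique, but they all move with the same velocity, and this suffices.

\begin{prop}[Local equilibrium]\label{prop:local}
Let $f_\eps:(0,\infty)\to\M_\eps$ be piecewise constant, with $\sup_t\|T^\eps_\eps f_\eps(t)-f_\eps(t)\|_{L^1}\to0$. Every sequence $\eps\to0$ has a subsequence, and a measurable family of probability measures $\nu_{t,x}$ on $\cR$, such that for all $k\in\cK'$
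\begin{equation}\label{eq:local}
(f_\eps-\sigma^\eps_k)_+\rightharpoonup\langle\nu_{t,x},\eta_k\rangle,\qquad(f_\eps-\sigma_k^\eps)_+b^\eps\rightharpoonup\langle\nu_{t,x},\Phi_k\rangle
\end{equation}
weakly in $L^2_\loc([0,\infty)\times\R^d)$.
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to averages.} Let $\mathcal C$ be the set of all sequences $(\langle\nu,\eta_k\rangle,\langle\nu,\Phi_k\rangle)_{k\in\cK'}$, where $\nu$ is a probability measure on $\cR$. It is convex and compact in the product topology. The function $k\mapsto\langle\nu,\eta_k\rangle$ is continuous, is affine on the gaps, and determines $\nu$. So $\nu$ is a continuous function of the corresponding point of $\mathcal C$.

Pass to a subsequence along which all left-hand sides in \eqref{eq:local} converge. By Lebesgue differentiation, it suffices to show that the averages of the limits over any box $G\subset(0,\infty)\times\R^d$ form a point of $\mathcal C$. Replacing $f_\eps$ by $\tilde f_\eps=T^\eps_\eps f_\eps$ does not change the limits. If $\tilde p_\eps$ is the pressure of $\tilde f_\eps$, then for each $t$ the pair
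\begin{equation}\label{eq:blowup}
\rho(y)=\tilde f_\eps(t,\eps y),\qquad P(y)=\eps^{-1}\tilde p_\eps(t,\eps y)
\end{equation}
is admissible and solves \eqref{eq:source} with $r(y)=(f_\eps-\tilde f_\eps)(t,\eps y)$. Note that $|r|\le1/\alpha$.

\emph{Step 2: A compact space of configurations.} Consider all tuples
\[
\Xi=\big(h,(\sigma_k,P_k)_{k\in\cK'};\ \rho,P,s,(w_k)_{k\in\cK'}\big)
\]
with the following properties. The function $h$ is any element of $\Omega$. The pairs $(\sigma_k,P_k)$ solve \eqref{eq:steady}, with $\sigma_k$ nondecreasing in $k$ and $\sigma_k=k\sigma_{m_c}/m_c$ for $k\le m_c$. The pair $(\rho,P)$ is an admissible solution of \eqref{eq:source} with $|r|=s\le1/\alpha$. Finally, $w_k=(\rho-\sigma_k)_+$.

We use weak-$\ast$ convergence for $\sigma_k,\rho,s,w_k$, and locally uniform convergence for $h$ and for the pressures, the latter as maps into $[0,\infty]$. Let $X$ be the closure of this set of tuples. By \eqref{eq:harnack}, $X$ is compact and metrizable, and each pressure in $X$ is either finite everywhere or identically $\infty$. Translations $\tau_y$ act continuously on $X$. Put $w_k^-=w_k-\rho+\sigma_k$. The following relations pass to the closure.
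\begin{enumerate}
\item[(a)] $\rho=h$ on $\{P>0\}$, and $(\rho-\sigma_k)_+\le w_k\le h-\sigma_k$. In particular $0\le w_k^-\le h-\rho$.
\item[(b)] $w_k$ is nonincreasing in $k$. For $k\le m_c$ it is convex in $k$, with slopes at least $-\sigma_{m_c}/m_c$.
\item[(c)] If $P$ and $P_k$ are finite, then $|\partial_d\rho-\dv(h\nabla P)|\le s$ and
\[
\partial_dw_k\le\dv(h\nabla(P-P_k)_+)+s,\qquad\partial_dw_k^-\le\dv(h\nabla(P_k-P)_+)+s.
\]
\end{enumerate}
For (c) we use Lemma \ref{lma:kato}, and the fact that pressures with a finite limit converge weakly in $H^1_\loc$ by \eqref{eq:harnack}.

\emph{Step 3: The limit law.} Let $\Xi_\eps(t)\in X$ consist of our fixed realization of $(h,(\sigma_k,P_k)_k)$ and of \eqref{eq:blowup}. Along a further subsequence, the probability measures
\[
\Lambda_\eps=\fint_G\delta_{\tau_{x/\eps}\Xi_\eps(t)}\,dx\,dt
\]
converge to a translation invariant measure $\Lambda$ on $X$. By hypothesis, $s=0$ holds $\Lambda$-almost surely. By the ergodic theorem for a countable dense set of continuous functions, $(h,(\sigma_k,P_k)_k)$ has under $\Lambda$ the law given by Theorem \ref{thm:steady}.

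For $B\in C(\Omega)$ the map $\Xi\mapsto\int_{[0,1]^d}w_k(y)B(\tau_yh)\,dy$ is continuous on $X$. Therefore
\[
\fint_G(\tilde f_\eps-\sigma_k^\eps)_+B^\eps\,dx\,dt\to\E_\Lambda[w_kB].
\]
This extends to $B=b_i$ by approximation in $L^1(\Omega)$ and the ergodic theorem. It remains to prove that $(\E_\Lambda w_k,\E_\Lambda[w_kb])_k\in\mathcal C$. The law of $(h,(\sigma_k,P_k)_k)$ is ergodic, so almost every ergodic component of $\Lambda$ has this same marginal. As $\mathcal C$ is closed and convex, we may assume that $\Lambda$ is ergodic.

\emph{Step 4: Identification.} Suppose first that $\rho=h$, which includes the case $P\equiv\infty$. Then (a) gives $w_k=h-\sigma_k$. By Lemma \ref{lma:b} we can take $\nu=\delta_{\bar h}$. In all other cases $(\rho,P)$ is an ergodic steady state, which is either jammed or has $P\equiv0$.

Suppose that it is jammed, so that $(\rho,P)=(\sigma_\xi,P_\xi)$ for some $\xi\in\cR\cap(m_c,\bar h)$. If $k\le\xi$, then $P_k\le P$, and (c) gives $\partial_dw_k^-\le0$. By (a), $w_k^-=0$ on $\{P>0\}$. Lemma \ref{lma:smp}$(i)$ and \eqref{eq:obs} yield $w_k^-=0$. If $k>\xi$, then in the same way $\partial_dw_k\le0$ and $w_k=0$ on $\{P_k>0\}$, so $w_k=0$. In both cases $w_k=(\sigma_\xi-\sigma_k)_+$. By Lemma \ref{lma:b} we can take $\nu=\delta_\xi$.

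Suppose finally that $P\equiv0$. By (c) and \eqref{eq:noloss}, each $w_k$ is independent of $x_d$. By (a), $w_{m_c}\le h-\ell$, and the right-hand side has infimum zero on every line parallel to $e_d$. Hence $w_k=0$ for $k\ge m_c$. By (b), the function $k\mapsto\E_\Lambda w_k$ on $\cK\cap[0,m_c]$ is convex with slopes in $[-1,0]$. It vanishes at $m_c$, so it equals $\langle\nu,\eta_k\rangle$ for a probability measure $\nu$ on $[0,m_c]$. Since $F(\xi)=\xi e_d$ on this interval, Lemma \ref{lma:b} gives $\E_\Lambda[w_kb]=\langle\nu,\eta_k\rangle e_d=\langle\nu,\Phi_k\rangle$.
\end{proof}

The last ingredient is the uniqueness of measure-valued solutions \cite{DiP,Sze}. We recall the argument, since $F$ is only known to be continuous.

\begin{lma}\label{lma:mv}
Let $m_0\in L^1(\R^d;[0,\bar h])$. Let $\nu_{t,x}$ and $\nu'_{t,x}$ be measurable families of probability measures on $[0,\bar h]$ whose means belong to $L^\infty((0,\infty);L^1)$. Suppose that both satisfy \eqref{eq:entropy}, with the functions of $m$ replaced by their averages. Then $\nu_{t,x}=\nu'_{t,x}$ is a Dirac mass for almost every $(t,x)$.
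\end{lma}

\begin{proof}
Let $\Psi(\xi,\xi')=\sgn(\xi-\xi')(F(\xi)-F(\xi'))$. This function is continuous. Since $F$ is linear near $0$, it satisfies $|\Psi|\le C(\xi+\xi')$.

Integrate the inequality for $\nu$ in $k$ against $\nu'_{s,y}$, and vice versa. Use the test function $\zeta(\frac{t+s}2,\frac{x+y}2)\omega_\delta(t-s,x-y)$, where $\omega_\delta$ is a mollifier, and add the results. The functions $|\xi-\xi'|$ and $\Psi$ are uniform limits of finite sums of products of continuous functions of one variable. So we may let $\delta\to0$ and obtain
\[
\partial_t\langle\nu\otimes\nu',|\xi-\xi'|\rangle+\dv\langle\nu\otimes\nu',\Psi\rangle\le0\quad\text{in }(0,\infty)\times\R^d.
\]
Inequality \eqref{eq:entropy} also gives
\[
\limsup_{\delta\to0}\fint_0^\delta\!\int\langle\nu,|\xi-k|\rangle\zeta\,dx\,dt\le\int|m_0-k|\zeta\,dx
\]
for smooth $\zeta(x)\ge0$, and by density for all nonnegative $\zeta\in L^1$. Approximating $m_0$ by simple functions, we see that $\fint_0^\delta\langle\nu,|\xi-m_0|\rangle\,dt\to0$ in $L^1_\loc$. The same is true for $\nu'$. Hence, for nonnegative $\zeta\in C_c^\infty(\R^d)$ and almost every $t$,
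\[
\int\langle\nu_{t,x}\otimes\nu'_{t,x},|\xi-\xi'|\rangle\zeta\,dx\le Ct\|\nabla\zeta\|_{L^\infty}.
\]
Let $\zeta\uparrow1$ with $\|\nabla\zeta\|_{L^\infty}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Write $u_\eps=\rho_0^\eps$. By Lemma \ref{lma:prepared}, $u_\eps$ satisfies \eqref{eq:W} with $m=m_0$.

\emph{Step 1: Short times.} We claim that
\begin{equation}\label{eq:short}
\|(T^\eps_{\lambda_\eps})^{n_\eps}u_\eps-u_\eps\|_{L^1}\to0\qquad\text{whenever }n_\eps\lambda_\eps\to0.
\end{equation}
Put $v=(T^\eps_{\lambda_\eps})^{n_\eps}u_\eps$, and sum \eqref{eq:step} over the $n_\eps$ steps. For $k\in\cK'$ and $0\le\zeta\in C_c^\infty$ this gives
\[
\int(v-\sigma_k^\eps)_+\zeta\le\int(u_\eps-\sigma_k^\eps)_+\zeta+Cn_\eps\lambda_\eps,\qquad\Big|\int(v-u_\eps)\zeta\Big|\le Cn_\eps\lambda_\eps.
\]
So $v\weakstar m_0$, and every weak-$\ast$ limit point of $(v-\sigma^\eps_k)_+$ is at most $\eta_k(m_0)$. By convexity it is also at least $\eta_k(m_0)$. The mass is conserved, so $v$ satisfies \eqref{eq:W}. Now Lemma \ref{lma:prepared} proves the claim.

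By Proposition \ref{prop:wellposed}$(iii)$, it follows that $\|S^\eps_{s_\eps}u_\eps-u_\eps\|_{L^1}\to0$ whenever $s_\eps\to0$. This holds along every sequence $\eps\to0$, and the semigroup is contractive. Hence
\begin{equation}\label{eq:equi}
\lim_{\delta\to0}\limsup_{\eps\to0}\sup_{|t-t'|\le\delta}\|\rho^\eps_t-\rho^\eps_{t'}\|_{L^1}=0.
\end{equation}

\emph{Step 2: Time discretization.} Put $\rho^0=T^\eps_\eps u_\eps$, so that $\|\rho^0-u_\eps\|_{L^1}\to0$ by \eqref{eq:short}. Define $\rho^n=T^\eps_\lambda\rho^{n-1}$ and $f_\eps(t)=\rho^{\lceil t/\lambda\rceil}$. We choose $\lambda=\lambda_\eps\le\eps$ so small that $\|f_\eps(t)-S^\eps_t\rho^0\|_{L^1}\le\eps$ for $t\le1/\eps$. Then $f_\eps(t)-\rho^\eps_t\to0$ in $L^1$, locally uniformly in $t$.

Let $y^0=(u_\eps-\rho^0)/\eps$ and $y^n=(\rho^{n-1}-\rho^n)/\lambda$, so that $y^n\in\cA_\eps\rho^n$ for all $n\ge0$. Proposition \ref{prop:wellposed}$(i)$ gives $\|T^\eps_\mu\rho^n-\rho^n\|_{L^1}\le\mu\|y^n\|_{L^1}$ for every $\mu>0$. With $\mu=\lambda$, this shows that $\|y^n\|_{L^1}$ is nonincreasing in $n$. With $\mu=\eps$, it then shows
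\[
\sup_n\|T^\eps_\eps\rho^n-\rho^n\|_{L^1}\le\eps\|y^0\|_{L^1}=\|u_\eps-\rho^0\|_{L^1}\to0.
\]
So Proposition \ref{prop:local} applies. We pass to a subsequence and obtain the measures $\nu_{t,x}$. Their mean belongs to $L^\infty((0,\infty);L^1)$.

\emph{Step 3: The limit of the fluxes.} Fix $k\in\cK'$, and let $w^n,q^n,j^n$ be the quantities of Lemma \ref{lma:step} for the $n$-th step. Put $w^0=(\rho^0-\sigma_k^\eps)_+$. We have
\begin{equation}\label{eq:discrete}
w^n-w^{n-1}+\lambda\dv j^n=-\mu^n
\end{equation}
with nonnegative Radon measures $\mu^n$, which vanish if $k=0$. Testing with a cutoff function shows that $\sum_{n\lambda\le T}\mu^n$ is bounded on compact sets, uniformly in $\eps$.

Let $\zeta\in C_c^\infty([0,\infty)\times\R^d)$ and $\zeta^n=\zeta(n\lambda,\cdot)$. Test \eqref{eq:discrete} with $\zeta^n\chi_i^\eps$, which is continuous and in $H^1$, and sum by parts in $n$. Every term in which $\chi_i^\eps$ is not differentiated tends to zero, because $\chi^\eps_i\to0$ locally uniformly. Hence
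\[
\sum_n\lambda\int\zeta^nj^n\cdot\nabla\chi_i^\eps\to0.
\]
The field $h_\eps(e_i-\nabla\chi^\eps_i)$ has no divergence and is bounded in $L^2_\loc$. Therefore
\[
\int\zeta^nh_\eps\nabla q^n\cdot(e_i-\nabla\chi_i^\eps)=-\int q^nh_\eps(e_i-\nabla\chi_i^\eps)\cdot\nabla\zeta^n\to0
\]
uniformly in $n$, by Lemma \ref{lma:step}. Combining the last two displays with \eqref{eq:local}, we find
\[
\sum_n\lambda\int\zeta^nj^n\cdot e_i=\sum_n\lambda\int\zeta^nw^nb_i^\eps+o(1)\longrightarrow\int_0^\infty\!\!\int\zeta\,\langle\nu,\Phi_k\rangle\cdot e_i\,dx\,dt.
\]

\emph{Step 4: The entropy inequalities.} Now let $\zeta\ge0$, and test \eqref{eq:discrete} with $\zeta^n$. By Step 3 and $w^0\weakstar\eta_k(m_0)$, we obtain
\begin{equation}\label{eq:semi}
\int_0^\infty\!\!\int\langle\nu,\eta_k\rangle\partial_t\zeta+\langle\nu,\Phi_k\rangle\cdot\nabla\zeta\,dx\,dt+\int\eta_k(m_0)\zeta(0,\cdot)\,dx\ge0
\end{equation}
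for $k\in\cK'$, with equality for $k=0$. The inequality is trivial for $k=\bar h$, and it extends to $k\in\cR$ by continuity. For $\xi\in\cR$, both $\eta_k(\xi)$ and $\Phi_k(\xi)$ are affine in $k$ on the closure of each gap. Since $\nu$ and $m_0$ live on $\cR$, \eqref{eq:semi} holds for all $k\in[0,\bar h]$.

As $|\xi-k|=2\eta_k(\xi)-(\xi-k)$, the family $\nu$ satisfies the averaged form of \eqref{eq:entropy}. By Lemma \ref{lma:mv} with $\nu'=\nu$, we have $\nu_{t,x}=\delta_{m(t,x)}$ for a function $m$ with values in $\cR$.

\emph{Step 5: Conclusion.} We have shown that $(\rho^\eps-\sigma_k^\eps)_+\weakstar\eta_k(m)$ in space-time for all $k\in\cK$. By \eqref{eq:equi} and the lower semicontinuity of the norm, $m$ has a representative in $C([0,\infty);L^1)$. Again by \eqref{eq:equi}, the weak-$\ast$ convergence holds at every fixed time $t$. Thus $m$ is an entropy solution. It is the only one by Lemma \ref{lma:mv}, so the whole family converges.

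Finally, $|F(m)|\le Cm$ is integrable in space, so $\int m_t=\int m_0=\lim_\eps\int\rho^\eps_t$. Hence $\rho^\eps_t$ satisfies \eqref{eq:W} with the limit $m_t$, and Lemma \ref{lma:prepared} gives $\|\rho^\eps_t-\sigma^\eps[m_t]\|_{L^1}\to0$.
\end{proof}

\begin{rem}
Several cases are not covered. Assumptions \emph{(A2)} and \emph{(A3)} enter Lemma \ref{lma:smp} through the bound on $\nabla\log h$, so discontinuous constraints and the impermeable obstacles allowed in \cite{GK} are excluded. For a nonlinear potential the steady states are no longer exact solutions, and one would need to control their dependence on the direction of the force. We have not treated data out of local equilibrium. We also do not know whether gaps occur in some ergodic media; Theorem \ref{thm:main} holds either way.
\end{rem}

\end{document}
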